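\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{\textit{#1.}}}
\allowdisplaybreaks

\title{{\sc Exact Conditions for the Block Bootstrap for Functional Time Series with an Application to Testing Equality of Means}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
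We determine the stationary, ergodic, square integrable Hilbert space-valued processes for which the moving block bootstrap of the mean is consistent whenever the block length $b$ satisfies $b\to\infty$ and $b/n\to0$. It is necessary and sufficient that the central limit theorem holds with convergence of second moments and that squared block sums decorrelate on average. The same conditions validate the tapered block bootstrap, and they give convergence in Mallows distance and, for the covariance operator, in trace norm. For the partial sum process, the necessary and sufficient condition is the invariance principle with convergence of second moments. Under a condition weaker than $L^2$-$m$-approximability, convergence is uniform in $b$, so the block length may be chosen from the data. The central limit theorem alone is not sufficient: the bootstrap can fail for a causal Bernoulli shift whose partial sums are exactly normal. The results are applied to the $K$-sample mean problem.

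\medskip
\noindent
{\em Some key words:} {\sc Functional Time Series; Moving Block Bootstrap; Tapered Block Bootstrap; Invariance Principle; Long Run Covariance Operator; Block Length}
\end{abstract}

\section{\sc Introduction}

Curves recorded one after another in time are commonly modelled as a stretch $X_1,\ldots,X_n$ of a stationary process with values in a Hilbert space. Inference on the mean curve requires the distribution of the sample mean, whose limit involves an unknown operator. The moving block bootstrap (MBB) of K\"unsch (1989) and Liu and Singh (1992) and the tapered block bootstrap (TBB) of Paparoditis and Politis (2001) estimate this distribution by resampling blocks of $b$ consecutive observations. We ask for which processes, and for which $b$, they succeed.

For independent observations, Gin\'e and Zinn (1990) showed that Efron's bootstrap obeys a central limit theorem in probability exactly when the sample mean obeys one. For real-valued, strongly mixing sequences with uniformly integrable squared normalized sums, Radulovi\'c (1996) obtained the same equivalence for the MBB. Tewes {\em et al.} (2019) showed that, under a Lindeberg condition, a normal limit for the MBB along a given sequence of block lengths is equivalent to consistency of the subsampling variance estimator, and they verified the latter for several classes of real-valued processes. Calhoun (2018) treated the mean and the partial sum process of near epoch dependent arrays. Peligrad (1998) showed that the bootstrap may have a normal limit although the sample mean does not.

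In Hilbert spaces, Politis and Romano (1994) studied the stationary bootstrap of bounded mixing sequences. Dehling {\em et al.} (2015) and Sharipov {\em et al.} (2016) studied non-overlapping blocks under near epoch dependence. Our starting point is Pilavakis {\em et al.} (2019), who proved that the MBB and the TBB are consistent, with Hilbert--Schmidt convergence of the covariance operator, for $L^2$-$m$-approximable processes satisfying an additional rate condition, provided $b\to\infty$ and $b=o(\sqrt n)$. More recently, Heinrichs and Rodr\'iguez (2026) validated a block multiplier bootstrap for locally stationary series in Banach spaces, with more than two moments and blocks of length $o(\sqrt n)$. Huber (2026) proved consistency of tapered long run covariance estimators in finite dimensions, with two moments and summable physical dependence coefficients.

This paper has two aims. The first is to replace sufficient conditions by exact ones. Theorems~\ref{thm:mbb} and~\ref{thm:path} characterize the processes for which the MBB is consistent on the whole range $b\to\infty$, $b/n\to0$, for the mean and for the partial sum process respectively. In particular, the invariance principle with convergence of second moments implies consistency, with no assumption of mixing or approximability. To our knowledge this is new even for real-valued series. Theorem~\ref{thm:tbb} transfers the result for the mean to the TBB. One might hope that the central limit theorem suffices, as it does under strong mixing; Theorem~\ref{thm:example} disproves this. The second aim is to allow data-driven block lengths. Theorem~\ref{thm:unif} gives convergence uniformly in $b$, for a class of processes larger than that of Pilavakis {\em et al.} (2019).

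The reduction of the bootstrap to its variance follows Tewes {\em et al.} (2019). What is added is a way to control this variance, by a subadditivity argument as in the mean ergodic theorem, and the converse statements. The approximation by $m$-dependent processes is in the spirit of H\"ormann and Kokoszka (2010). We deal with stationary processes and with convergence in mean or in probability, so the almost sure and the non-stationary results quoted above are not contained in ours.

Section~\ref{sec:BB} describes the procedures and states the main results. Section~\ref{sec:test} applies them to the comparison of mean functions, and Section~\ref{sec:example} presents the counterexample. All proofs are collected in Section~\ref{sec:proofs}.

\section{\sc Block Bootstrap Procedures for Functional Time Series}\label{sec:BB}

\subsection{\sc Preliminaries and Assumptions}

Let $H$ be a separable real Hilbert space, for instance $L^2([0,1])$. Throughout, $\X=(X_t,\,t\in\Z)$ is a strictly stationary $H$-valued process with $\E\|X_0\|^2<\infty$. The centered bootstrap statistics do not change when a constant is added to the data, so we take $\E X_0=0$. We write $x\otimes z=\langle x,\cdot\rangle z$, $x^{\otimes2}=x\otimes x$ and, for a random element, $\|V\|_2=(\E\|V\|^2)^{1/2}$. The trace norm $\|\cdot\|_{\tr}$ dominates the Hilbert--Schmidt norm. The centered Gaussian law with covariance operator $C$ is $\gamma_C$. Put $S_0=0$ and
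\[
S_n=X_1+\cdots+X_n,\qquad Z_n=S_n/\sqrt n,\qquad \nu_n=\cL(Z_n),\qquad \Sigma_n=\E Z_n^{\otimes2}.
\]

We use two metrics for probability laws. On a complete separable metric space, the bounded Lipschitz metric $d$ is complete and metrizes weak convergence (Dudley (2002), Chapter 11). On $H$, the Mallows metric $d_2(\nu,\nu')$ is the infimum of $\|V-V'\|_2$ over all $V\sim\nu$ and $V'\sim\nu'$. It is complete and dominates $d$. Convergence in $d_2$ is equivalent to weak convergence together with convergence of second moments, and it implies uniform integrability of the squared norms (Bickel and Freedman (1981), Section 8).

\begin{ass}\label{as:clt}
For some trace class operator $\Sigma$, $\nu_n$ converges weakly to $\gamma_\Sigma$ and $\E\|Z_n\|^2\to\tr\,\Sigma$.
\end{ass}

For $y\in H$, let $\xi_{b,t}=b^{-1}\langle S_{t+b}-S_t,y\rangle^2$. The next assumption involves only two blocks at a time and requires no rate.

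\begin{ass}\label{as:dec}
For every $y\in H$,
\[
\lim_{\lambda\to\infty}\ \limsup_{q\to\infty}\ \limsup_{b\to\infty}\ \Big|\frac1{qb}\sum_{t=0}^{qb-1}\Cov(\xi_{b,0}\wedge\lambda,\ \xi_{b,t}\wedge\lambda)\Big|=0 ,
\]
where $q$ and $b$ are integers.
\end{ass}

Let $\cS_n$ be the polygonal line through the points $(j/n,S_j/\sqrt n)$, $0\le j\le n$. We say that the \emph{invariance principle} holds if $\cS_n$ converges weakly in $C([0,1],H)$ to a Brownian motion. A sequence of integers $b=b_n\in\{1,\ldots,n\}$ is \emph{admissible} if $b_n\to\infty$ and $b_n/n\to0$.

\subsection{\sc The Moving Block Bootstrap}

Put $N=n-b+1$ and $k=\lceil n/b\rceil$. The procedure is as follows.
\begin{enumerate}[label=\textit{Step \arabic*:},leftmargin=*]
\item Form the blocks $(X_i,\ldots,X_{i+b-1})$, $1\le i\le N$.
\item Draw $I_1,\ldots,I_k$ independently and uniformly from $\{1,\ldots,N\}$.
\item Concatenate the blocks starting at $I_1,\ldots,I_k$ to obtain $X_1^*,\ldots,X_{kb}^*$.
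\end{enumerate}
Let $\E^*$ denote expectation given the data. With $U_i=b^{-1/2}(X_i+\cdots+X_{i+b-1})$ and $\overline U=N^{-1}\sum_{i=1}^NU_i$, the bootstrap version of $Z_n$ is
\begin{equation}\label{eq:Zstar}
Z_n^*=\frac1{\sqrt{kb}}\sum_{t=1}^{kb}(X_t^*-\E^*X_t^*)=\frac1{\sqrt k}\sum_{j=1}^k(U_{I_j}-\overline U).
\end{equation}
Its conditional law is denoted by $\hat\nu_{n,b}$, and its conditional covariance operator is
\begin{equation}\label{eq:Sighat}
\hat\Sigma_{n,b}=\frac1N\sum_{i=1}^NU_i^{\otimes2}-\overline U^{\otimes2}.
\end{equation}
The MBB is \emph{consistent} along $(b_n)$ if $d(\hat\nu_{n,b_n},\nu_n)\to0$ in probability. This definition does not presuppose that $\nu_n$ converges.

\begin{thm}\label{thm:mbb}
If $\X$ is ergodic, the following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The MBB is consistent along every admissible sequence.
\item Assumptions~\ref{as:clt} and~\ref{as:dec} hold.
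\item Along every admissible sequence,
\begin{equation}\label{eq:strong}
\E\,d_2^2(\hat\nu_{n,b},\nu_n)+\E\|\hat\Sigma_{n,b}-\Sigma_n\|_{\tr}\to0 .
\end{equation}
\end{enumerate}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) do not require ergodicity.
\end{thm}

\begin{corollary}\label{cor:classes}
Assumptions~\ref{as:clt} and~\ref{as:dec}, and hence \eqref{eq:strong}, hold in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item Assumption~\ref{as:clt} holds and, for all $y\in H$ and $u>1$, the projections on $y$ of $S_b/\sqrt b$ and $(S_{\lfloor ub\rfloor+b}-S_{\lfloor ub\rfloor})/\sqrt b$ converge jointly in law to independent variables as $b\to\infty$.
\item Assumption~\ref{as:clt} holds and $\X$ satisfies the invariance principle or is strongly mixing.
\item $\E\|S_n-M_n\|^2=o(n)$ for a martingale $(M_n)$ with stationary, ergodic, square integrable differences.
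\end{enumerate}
\end{corollary}

For the whole partial sum process, Assumption~\ref{as:dec} drops out of the characterization. Let $\cS_n^*$ be the polygonal line through the points $\big(j/(kb),\,(kb)^{-1/2}\sum_{t\le j}(X_t^*-\E^*X_t^*)\big)$, $0\le j\le kb$, and let $\cL^*(\cS_n^*)$ be its conditional law on $C([0,1],H)$.

\begin{thm}\label{thm:path}
If $\X$ is ergodic, the following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $d(\cL^*(\cS_n^*),\cL(\cS_n))\to0$ in probability along every admissible sequence.
\item The invariance principle and Assumption~\ref{as:clt} hold.
\end{enumerate}
The implication (ii)$\Rightarrow$(i) does not require ergodicity.
\end{thm}

\begin{remark}
The admissible range cannot be enlarged. Let $\X$ be ergodic and satisfy (ii) of Theorem~\ref{thm:path} with $\Sigma\neq0$. If $b$ is constant along a subsequence, then $\hat\nu_{n,b}\to\gamma_{\Sigma_b}$ along it, by \eqref{eq:fixedb} below. For a real first order moving average with non-zero lag one correlation, $\Sigma_b\ne\Sigma$ for every $b$. If instead $k$ is bounded along a subsequence, then $\|Z_n^*\|\le4k\sup_u\|\cS_n(u)\|$ shows that $\hat\nu_{n,b}$ is, with probability at least $1/2$, supported in a fixed ball. It then cannot converge to $\gamma_\Sigma$.
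\end{remark}

\subsection{\sc The Tapered Block Bootstrap}

The TBB subtracts the sample mean and multiplies the $t$-th entry of each block by $\sqrt b\,a_b(t)$ before resampling. Formulas \eqref{eq:Zstar} and \eqref{eq:Sighat} remain valid with
\[
U_i=\sum_{t=1}^ba_b(t)X_{i+t-1},
\]
because the sample mean cancels in $U_i-\overline U$. We keep the notation $\hat\nu_{n,b}$ and $\hat\Sigma_{n,b}$, and we set $a_b(0)=a_b(b+1)=0$.

\begin{ass}\label{as:taper}
There is a constant $A$ such that, for all large $b$, $\sum_{t=1}^ba_b(t)^2=1$ and $\sum_{r=0}^b|a_b(r)-a_b(r+1)|\le A/\sqrt b$.
\end{ass}

The MBB is the case $a_b(t)=b^{-1/2}$, $A=2$. Pilavakis {\em et al.} (2019) take $a_b(t)$ proportional to $w((t-0.5)/b)$, where $w:[0,1]\to[0,1]$ is symmetric, nondecreasing on $[0,1/2]$ and positive near $1/2$. Such weights satisfy Assumption~\ref{as:taper}, since $w$ has total variation at most $2$ and $\sum_tw((t-0.5)/b)^2$ is of exact order $b$.

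\begin{thm}\label{thm:tbb}
Under Assumptions~\ref{as:clt}, \ref{as:dec} and~\ref{as:taper}, the TBB satisfies \eqref{eq:strong} along every admissible sequence.
\end{thm}

Thus, for an ergodic process, consistency of the MBB on the admissible range implies consistency of every TBB. We do not claim the converse for a single given taper.

\subsection{\sc Data-Driven Block Lengths}

The block length is usually computed from the sample. To cover this we need a quantitative assumption.

\begin{ass}\label{as:approx}
$X_t=f(\delta_t,\delta_{t-1},\ldots)$ with $f$ measurable and $(\delta_t)$ i.i.d., and
\[
\sum_{m\ge1}\frac{\theta_m}{\sqrt m}<\infty,\qquad\text{where }\ \theta_m=\|X_0-X_0^{(m)}\|_2,\quad X_t^{(m)}=\E(X_t\mid\delta_t,\ldots,\delta_{t-m+1}).
\]
\end{ass}

By Jensen's inequality, $\theta_m$ is at most the $m$-th coefficient of $L^2$-$m$-approximability. Pilavakis {\em et al.} (2019) require those coefficients to be summable and to be $o(1/m)$. Here $\theta_m=O(m^{-\beta})$ with any $\beta>1/2$ is enough.

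\begin{thm}\label{thm:unif}
Assumption~\ref{as:approx} implies Assumptions~\ref{as:clt} and~\ref{as:dec} and the invariance principle. Moreover, for the MBB and for any TBB satisfying Assumption~\ref{as:taper}, and for every sequence $\ell_n\to\infty$,
\[
\E\max_{\ell_n\le b\le n/\ell_n}\Big\{d_2^2(\hat\nu_{n,b},\nu_n)+\|\hat\Sigma_{n,b}-\Sigma_n\|_{\tr}\Big\}\to0 .
\]
Consequently, if $\hat b$ is any random block length with $\hat b\to\infty$ and $\hat b/n\to0$ in probability, then $d_2(\hat\nu_{n,\hat b},\nu_n)$ and $\|\hat\Sigma_{n,\hat b}-\Sigma_n\|_{\tr}$ tend to zero in probability.
\end{thm}

\begin{remark}
The exponent $1/2$ is sharp. For $X_t=\sum_{i\ge1}i^{-1}\delta_{t-i+1}$ with standard normal $\delta_t$, we have $\theta_m=O(m^{-1/2})$ and $\E Z_n^2\to\infty$. By Theorem~\ref{thm:mbb}, the MBB is inconsistent along some admissible sequence.
\end{remark}

\section{\sc Bootstrap-Based Testing of the Equality of Mean Functions}\label{sec:test}

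\subsection{\sc The set-up}

We observe $K\ge2$ independent series $X_{i,t}=\mu_i+\varepsilon_{i,t}$, $1\le t\le n_i$, with stationary centered errors, and we test $H_0:\mu_1=\cdots=\mu_K$. Let $M=\sum_in_i$ and $\pi_i=n_i/M$. Let $\overline X_i$ be the $i$-th sample mean and $\overline X$ the pooled mean. Consider
\[
T_M=\sum_{i=1}^Kn_i\|\overline X_i-\overline X\|^2,\qquad
\Phi_\pi(z_1,\ldots,z_K)=\sum_{i=1}^K\|z_i\|^2-\Big\|\sum_{i=1}^K\sqrt{\pi_i}\,z_i\Big\|^2 .
\]
Under $H_0$, $T_M$ is the value of $\Phi_\pi$ at $z_i=\sqrt{n_i}(\overline X_i-\mu_i)$. We resample the $K$ series independently, by the MBB or the TBB with block lengths $b_i$, and let $T_M^*$ be the value of $\Phi_\pi$ at the $K$ statistics \eqref{eq:Zstar}. The test rejects when $T_M$ exceeds the conditional $(1-\alpha)$-quantile of $T_M^*$, $0<\alpha<1$. For $K=2$ and $b_i$ dividing $n_i$, this is the $L^2$-test of Pilavakis {\em et al.} (2019).

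\subsection{\sc Bootstrap Validity}

\begin{thm}\label{thm:test}
Let each error process satisfy Assumptions~\ref{as:clt} and~\ref{as:dec} with limit $\Sigma^{(i)}\ne0$. Let the weights satisfy Assumption~\ref{as:taper}, let each $b_i$ be admissible, and let $\min_in_i\to\infty$. Then, whether or not $H_0$ holds,
\[
\sup_{x\in\mathbb R}\big|P^*(T_M^*\le x)-P_{H_0}(T_M\le x)\big|\to0\quad\text{in probability}.
\]
The test has asymptotic size $\alpha$, and its power against any fixed alternative tends to one. If the errors satisfy Assumption~\ref{as:approx}, the $b_i$ may be random as in Theorem~\ref{thm:unif}.
\end{thm}

No condition is placed on the ratios of the sample sizes.

\section{\sc A Counterexample}\label{sec:example}

Assumption~\ref{as:dec} cannot be removed from Theorem~\ref{thm:mbb}. Nor can strong mixing in the theorem of Radulovi\'c (1996) be replaced by a causal representation in terms of i.i.d. innovations.

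\begin{thm}\label{thm:example}
For every admissible sequence $(b_n)$ there is a real-valued process $X_t=f(\delta_t,\delta_{t-1},\ldots)$, with $(\delta_t)$ i.i.d., such that $S_n\sim N(0,n)$ for every $n$, and yet the MBB is not consistent along $(b_n)$.
\end{thm}

The idea is to expand white noise along nested partitions, as in the Haar construction of Brownian motion. On each level a partial sum sees only the two cells that contain its end points. Its law is therefore unchanged if the cells are made merely pairwise independent. Products of signs are a classical source of pairwise independent variables (see Janson (1988)), and Bayraktar {\em et al.} (2023) imitate Brownian motion by altering its Schauder coefficients in a different way.

Put $L_0=1$, and choose $n_1<n_2<\cdots$ such that $L_j=b_{n_j}$ satisfies $L_j\ge2^jL_{j-1}$. For $j\ge1$ and $t\in\Z$, take independent variables $\zeta_{j,t}$, $\epsilon_{j,t}$ and $g_{j,t}$. Here $\zeta_{j,t}$ is Bernoulli with parameter $p_j=n_j^{-2}$, $\epsilon_{j,t}$ is a uniform sign, and $g_{j,t}$ is standard normal.

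\begin{enumerate}[label=\textit{Step \arabic*:},leftmargin=*]
\item Call $\tau$ a \emph{$j$-marker} if $\zeta_{j,\tau}=1$. The sites from $\tau$ up to, but excluding, the next $j$-marker form a \emph{stretch}, which carries the sign $\epsilon_{j,\tau}$. Cut each stretch from the left into \emph{$j$-pieces} of length $L_j$; the last piece may be shorter. Within a stretch, the first and second pieces, the third and fourth, and so on, form a \emph{couple} whenever both have full length.

\item Let $h\in\mathbb R^{L_j}$ be the unit vector proportional to $(1,\ldots,1,-1,\ldots,-1)$ with equally many entries of each sign and, if $L_j$ is odd, a zero in the middle. For a full $j$-piece $I$, let $h_I$ be the copy of $h$ on $I$ and put $\sigma_I=\mathrm{sign}\langle h_I,g_j\rangle$. On the second piece $I'$ of a couple $(I,I')$ in a stretch with sign $\epsilon$, put $W_j=\epsilon\,\sigma_I\sigma_{I'}\,g_j$. At all other sites put $W_j=g_j$.

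\item Let $\mathcal G_j$ be the set of left end points of the $j$-pieces. For $j\ge1$, let $\mathcal P_j$ be the partition of $\Z$ into intervals with left end points $\bigcup_{i\ge j}\mathcal G_i$, and let $\mathcal P_0$ consist of the singletons. Let $\Pi_j$ average a sequence over the cells of $\mathcal P_j$. With $D_j=\Pi_{j-1}-\Pi_j$, define
\begin{equation}\label{eq:example}
X_t=\sum_{j\ge1}(D_jW_j)(t).
\end{equation}
\end{enumerate}

\section{\sc Appendix: Proofs}\label{sec:proofs}

Fix an orthonormal basis of $H$. Let $P_p$ be the projection on its first $p$ vectors and $Q_p=\mathrm{Id}-P_p$. We often use
\begin{equation}\label{eq:tensor}
\|x^{\otimes2}-z^{\otimes2}\|_{\tr}\le\|x-z\|(\|x\|+\|z\|).
\end{equation}
It shows that convergence in $d_2$ implies trace norm convergence of covariance operators. Under Assumption~\ref{as:clt}, therefore, $\|\Sigma_n-\Sigma\|_{\tr}\to0$, the family $(\|Z_r\|^2)$ is uniformly integrable, and
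\[
\kappa:=\sup_r\|Z_r\|_2<\infty,\qquad \kappa_p:=\sup_r\|Q_pZ_r\|_2\to0\quad(p\to\infty).
\]

Put $c_r=a_b(r)-a_b(r+1)$ for $0\le r\le b$. Then $\sum_rc_r=0$, and summation by parts gives $U_1=\sum_rc_rS_r$. Expanding $\sum_{r,s}c_rc_s(S_s-S_r)^{\otimes2}$ yields
\begin{equation}\label{eq:polar}
U_1^{\otimes2}=-\sum_{0\le r<s\le b}c_rc_s(S_s-S_r)^{\otimes2},\qquad
1=-\sum_{r<s}c_rc_s(s-r),\qquad \sum_{r<s}|c_rc_s|\le\frac{A^2}{2b}.
\end{equation}
The first identity is algebraic, and the second is its trace for orthonormal $X_1,\ldots,X_b$. Finally, define
\[
\omega_n(b)=n^{-1/2}\max\{\|S_s-S_r\|:\ 0\le r<s\le n,\ s-r\le b\}.
\]

We begin with five lemmas. The first is standard.

\begin{lemma}\label{lem:array}
For each $n$, let $V_{n,1},\ldots,V_{n,k_n}$ be i.i.d. centered elements of $H$ with covariance operator $C_n$. Suppose that $k_n\to\infty$, that $\|C_n-C\|_{\tr}\to0$, and that
\[
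\E\big[\|V_{n,1}\|^2;\ \|V_{n,1}\|>\eta\sqrt{k_n}\big]\to0\quad\text{for all }\eta>0.
\]
Then the polygonal line through the points $(j/k_n,\,k_n^{-1/2}\sum_{i\le j}V_{n,i})$ converges weakly to Brownian motion with covariance $C$, and the law of its end point converges to $\gamma_C$ in $d_2$.
\end{lemma}

\pf{Proof} After projection by $P_p$, the first claim is the invariance principle for triangular arrays under Lindeberg's condition (Prokhorov (1956)). By Doob's inequality, the expected squared supremum of the remaining part is at most $4\,\tr(Q_pC_nQ_p)$. This tends to zero as $n\to\infty$ and then $p\to\infty$, and the same holds for the Brownian motion. Theorem 3.2 of Billingsley (1999) gives weak convergence. The second claim follows because $\tr\,C_n\to\tr\,C$.\qed

\medskip
We apply the lemma conditionally on the data, with $V_{n,j}=U_{I_j}-\overline U$. If its hypotheses hold in probability, so do its conclusions, as one sees by passing to almost surely convergent subsequences.

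\begin{lemma}\label{lem:blocks}
Under Assumptions~\ref{as:clt} and~\ref{as:taper}, the variables $\|U_1\|^2$ are uniformly integrable in $b$, and
\[
\|U_1\|_2\le A\kappa,\qquad\|Q_pU_1\|_2\le A\kappa_p,\qquad\E\|\overline U\|^2\le\kappa^2b/N .
\]
If $b/n\to0$, then $\E^*\big[\|U_{I_1}-\overline U\|^2;\ \|U_{I_1}-\overline U\|>\eta\sqrt k\big]\to0$ in mean for every $\eta>0$.
\end{lemma}

\pf{Proof} We have $U_1=\sum_{r\ge1}c_r\sqrt r\,Z_r$ with $\sum_r|c_r|\sqrt r\le A$. This gives the first two bounds. It also shows that $\|U_1\|^2$ is at most $A^2$ times a convex combination of the $\|Z_r\|^2$, which gives uniform integrability. The third bound follows from
\begin{equation}\label{eq:Ubar}
\overline U=\frac1N\sum_{t=1}^ba_b(t)(S_{t-1+N}-S_{t-1}),\qquad\sum_t|a_b(t)|\le\sqrt b .
\end{equation}
Since $\|\overline U\|^2\le N^{-1}\sum_i\|U_i\|^2$, the variables $\|U_i-\overline U\|^2$ are uniformly integrable in $i$, $b$ and $n$. As $k\to\infty$, the last claim follows.\qed

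\medskip
For fixed $y\in H$, write $\sigma^2=\langle\Sigma y,y\rangle$ and
\[
\Delta(b,N)=\E\Big|\frac1N\sum_{t=0}^{N-1}\xi_{b,t}-\sigma^2\Big| ,
\]
where now $b$ and $N$ are arbitrary positive integers. Under Assumption~\ref{as:clt}, $\Delta$ is bounded by $2\kappa^2\|y\|^2$.

\begin{lemma}\label{lem:dec}
Under Assumption~\ref{as:clt}, Assumption~\ref{as:dec} holds if and only if, for every $y\in H$,
\begin{equation}\label{eq:Delta}
\Delta(b,N)\to0\quad\text{whenever }b\to\infty\text{ and }N/b\to\infty .
\end{equation}
\end{lemma}

\pf{Proof} By uniform integrability, $\E\xi_{b,0}\to\sigma^2$ and $\E(\xi_{b,0}-\lambda)_+\to e(\lambda):=\E(\sigma^2g^2-\lambda)_+$, where $g$ is standard normal. Note that $\lambda e(\lambda)\to0$ as $\lambda\to\infty$. Put
\[
\bar\xi_N^{\lambda}=\frac1N\sum_{t=0}^{N-1}(\xi_{b,t}\wedge\lambda),\qquad
\Psi(r)=\sum_{t=0}^{r-1}\Cov(\xi_{b,0}\wedge\lambda,\ \xi_{b,t}\wedge\lambda).
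\]
Each covariance is at most $\lambda^2$ in absolute value, and by stationarity
\begin{equation}\label{eq:var}
\Var(\bar\xi_N^\lambda)=\frac1{N^2}\Big(2\sum_{r=1}^N\Psi(r)-N\Psi(1)\Big)\le\frac2N\max_{r\le N}|\Psi(r)| .
\end{equation}

Let Assumption~\ref{as:dec} hold and let $\eta>0$. Choose $\lambda$ and $q_0\ge1$ such that $e(\lambda)<\eta$ and $\limsup_b|\Psi(qb)|/(qb)<\eta^2$ for every $q\ge q_0$. Rounding $r$ down to a multiple of $b$ changes $\Psi(r)$ by at most $b\lambda^2$, and $|\Psi(r)|\le q_0b\lambda^2$ for $r\le q_0b$. Hence, for each fixed $q$,
\[
\limsup_{b\to\infty}\ b^{-1}\max_{r\le qb}|\Psi(r)|\le q\eta^2+q_0\lambda^2 .
\]
Fix $q\ge q_0\lambda^2/\eta^2$. By \eqref{eq:var}, $\limsup_b\Var(\bar\xi^\lambda_{qb})\le4\eta^2$, and so $\limsup_b\Delta(b,qb)\le2\eta+2e(\lambda)\le4\eta$. Now cut $\{0,\ldots,N-1\}$ into runs of length $qb$ and a remainder. The triangle inequality and stationarity give
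\[
\Delta(b,N)\le\Delta(b,qb)+2\kappa^2\|y\|^2\,\frac{qb}N .
\]
Since $\eta$ is arbitrary, \eqref{eq:Delta} follows.

Conversely,
\[
\frac{|\Psi(qb)|}{qb}=\big|\Cov(\xi_{b,0}\wedge\lambda,\ \bar\xi_{qb}^\lambda-\sigma^2)\big|\le\lambda\big\{\Delta(b,qb)+\E(\xi_{b,0}-\lambda)_+\big\}.
\]
Under \eqref{eq:Delta}, the upper limit as $b\to\infty$ and then $q\to\infty$ is at most $\lambda e(\lambda)$, which tends to zero.\qed

\begin{lemma}\label{lem:nec}
Let Assumption~\ref{as:clt} hold. If the MBB is consistent along an admissible sequence $(b_n)$, then $\Delta(b_n,n-b_n+1)\to0$ for every $y\in H$.
\end{lemma}

\pf{Proof} Put $V=\langle U_{I_1}-\overline U,y\rangle$ and $v=\E^*V^2$. By Lemma~\ref{lem:blocks}, $v=O_P(1)$. Taylor expansion and the inequality $|z^k-w^k|\le k|z-w|$ on the unit disc give, for every $\eta>0$,
\[
\big|\E^*e^{\mathrm i\langle Z_n^*,y\rangle}-e^{-v/2}\big|\le\eta v+\E^*\big[V^2;\,|V|>\eta\sqrt k\big]+v^2/k .
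\]
By Lemma~\ref{lem:blocks}, the left side tends to zero in probability. Consistency gives $\E^*e^{\mathrm i\langle Z_n^*,y\rangle}\to e^{-\sigma^2/2}$, so $v\to\sigma^2$ in probability. Hence $N^{-1}\sum_{t<N}\xi_{b,t}=v+\langle\overline U,y\rangle^2\to\sigma^2$ in probability. These averages are uniformly integrable, so they converge in mean.\qed

\medskip
For the last lemma, extend $x=(x_1,\ldots,x_n)\in H^n$ by zeros to $\Z$ and define
\[
G_b(x)=\frac1{nb}\sum_{i\in\Z}(x_{i+1}+\cdots+x_{i+b})^{\otimes2}=\frac1n\sum_{s,t}\Big(1-\frac{|s-t|}b\Big)_+x_s\otimes x_t ,
\]
\[
|x|_n=\max\Big\{\max_{b\le n}\big(\tr\,G_b(x)\big)^{1/2},\ \max_{j\le n}n^{-1/2}\|x_1+\cdots+x_j\|\Big\}.
\]
Then $|\cdot|_n$ is a norm on $H^n$. We apply $G_b$ and $|\cdot|_n$ to a process through its values at $1,\ldots,n$.

\begin{lemma}\label{lem:max}
Let $(\delta_t)$ be i.i.d. and let $Y_t=\phi(\delta_t,\ldots,\delta_{t-m+1})$ be centered with $v=\E\|Y_0\|^2<\infty$. Then $\E|Y|_n^2\le16\,mv$ for all $n$.
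\end{lemma}

\pf{Proof} Put $m'=m\wedge n$ and split $\{1,\ldots,n\}$ into its residue classes modulo $m'$. Let $x$ agree with $Y$ on one class and vanish elsewhere. The $x_t$ are independent and centered, and the class has at most $2n/m'$ elements. Write $\tr\,G_b(x)=n^{-1}\sum_t\|x_t\|^2+R_b$. Then $R_1=0$ and
\[
R_{b+1}-R_b=\frac2n\sum_{0<t-s\le b}\frac{t-s}{b(b+1)}\langle x_s,x_t\rangle .
\]
At most $(2n/m')(b/m')$ pairs $(s,t)$ lie in the class. The corresponding inner products are orthogonal and have second moments at most $v^2$. Therefore $\E(R_{b+1}-R_b)^2\le8v^2/(m'^2nb)$, and
\[
\E\max_{b\le n}|R_b|\le\sum_{b<n}\frac{\sqrt8\,v}{m'\sqrt{nb}}\le\frac{6v}{m'} .
\]
Thus $\E\max_b\tr\,G_b(x)\le8v/m'$. Doob's inequality gives the same bound for $n^{-1}\E\max_j\|x_1+\cdots+x_j\|^2$. Hence $(\E|x|_n^2)^{1/2}\le4\sqrt{v/m'}$, and we sum over the $m'$ classes.\qed

\pf{Proof of Theorem~\ref{thm:tbb}} Fix $y\in H$. By \eqref{eq:polar} and its shifts,
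\[
\frac1N\sum_{i=1}^N\langle U_i,y\rangle^2-\sigma^2=-\sum_{r<s}c_rc_s(s-r)\Big(\frac1N\sum_{i=1}^N\xi_{s-r,\,r+i-1}-\sigma^2\Big).
\]
The expected absolute value is at most $\frac{A^2}2\max_{l\le b}\frac lb\Delta(l,N)$. The terms with $l\le\sqrt b$ are $O(b^{-1/2})$, and the others tend to zero uniformly by Lemma~\ref{lem:dec}.

Put $\tilde\Sigma=N^{-1}\sum_iU_i^{\otimes2}$. By polarization in $y$, $\E\|P_p(\tilde\Sigma-\Sigma)P_p\|_{\tr}\to0$ for each $p$. By \eqref{eq:tensor} and Lemma~\ref{lem:blocks}, $\E\|\tilde\Sigma-P_p\tilde\Sigma P_p\|_{\tr}\le2A^2\kappa\kappa_p$. Also $P_p\Sigma P_p\to\Sigma$ in trace norm as $p\to\infty$, and $\E\|\overline U\|^2\to0$. It follows that
\begin{equation}\label{eq:covconv}
\E\|\hat\Sigma_{n,b}-\Sigma\|_{\tr}\to0 .
\end{equation}
Lemmas~\ref{lem:array} and~\ref{lem:blocks} now give $d_2(\hat\nu_{n,b},\gamma_\Sigma)\to0$ in probability. The square of this distance is at most $2\,\tr\,\hat\Sigma_{n,b}+2\,\tr\,\Sigma$, which is uniformly integrable by \eqref{eq:covconv}, so it tends to zero in mean. Finally, $d_2(\nu_n,\gamma_\Sigma)\to0$ and $\|\Sigma_n-\Sigma\|_{\tr}\to0$ by Assumption~\ref{as:clt}.\qed

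\pf{Proof of Theorem~\ref{thm:mbb}} The implication (ii)$\Rightarrow$(iii) is a case of Theorem~\ref{thm:tbb}, and (iii)$\Rightarrow$(i) holds because $d\le d_2$. Assume (i). We use twice that block lengths prescribed along a subsequence $n_j$, with $b_{n_j}\to\infty$ and $b_{n_j}/n_j\to0$, extend to an admissible sequence: take $b_n=\lceil\sqrt n\,\rceil$ for all other $n$.

First keep $b$ fixed and let $n\to\infty$. By the ergodic theorem in $H$ and in the separable Banach space of trace class operators, $\overline U\to0$ and $\|\hat\Sigma_{n,b}-\Sigma_b\|_{\tr}\to0$ almost surely. The ergodic theorem applied to $\|U_i\|^2\mathbf 1\{\|U_i\|>\lambda\}$, for integers $\lambda$, gives Lindeberg's condition almost surely. By Lemma~\ref{lem:array},
\begin{equation}\label{eq:fixedb}
d(\hat\nu_{n,b},\gamma_{\Sigma_b})\to0\quad\text{almost surely, for each fixed }b .
\end{equation}
Since $d$ is bounded, it follows that
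\[
\eta_b:=\limsup_{n\to\infty}\E\,d(\hat\nu_{n,b},\nu_n)=\limsup_{n\to\infty}d(\gamma_{\Sigma_b},\nu_n).
\]
We claim that $\eta_b\to0$. Otherwise there are $\eta>0$, lengths $b^{(j)}\to\infty$ and increasing $n_j\ge jb^{(j)}$ with $\E\,d(\hat\nu_{n_j,b^{(j)}},\nu_{n_j})>\eta$, which contradicts (i).

Now $\limsup_{n,n'\to\infty}d(\nu_n,\nu_{n'})\le2\eta_b$ for every $b$. So $(\nu_n)$ is a Cauchy sequence and has a limit $\nu$, and $d(\gamma_{\Sigma_b},\nu)=\eta_b\to0$. A weak limit of centered Gaussian laws is centered Gaussian, so $\nu=\gamma_\Sigma$ for a trace class operator $\Sigma$. For $\Gamma\sim\gamma_{\Sigma_b}$ we have $\E\|\Gamma\|^4\le3(\tr\,\Sigma_b)^2$, and the Paley--Zygmund inequality gives $P(\|\Gamma\|^2\ge\frac12\tr\,\Sigma_b)\ge\frac1{12}$. Tightness therefore forces $\sup_b\tr\,\Sigma_b<\infty$. The fourth moments are then bounded, whence $\E\|Z_b\|^2=\tr\,\Sigma_b\to\tr\,\Sigma$. This is Assumption~\ref{as:clt}.

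If \eqref{eq:Delta} failed, then $\Delta(b^{(j)},N_j)$ would be bounded away from zero for some $y$ and some $b^{(j)}\to\infty$ with $N_j/b^{(j)}\to\infty$. We may assume that $n_j=N_j+b^{(j)}-1$ is increasing. Extending to an admissible sequence, we contradict Lemma~\ref{lem:nec}. Assumption~\ref{as:dec} now follows from Lemma~\ref{lem:dec}.\qed

\pf{Proof of Corollary~\ref{cor:classes}} In case (a), the average in Assumption~\ref{as:dec} equals
\[
\frac1q\int_0^q\Cov(\xi_{b,0}\wedge\lambda,\ \xi_{b,\lfloor ub\rfloor}\wedge\lambda)\,\mathrm du .
\]
The integrand is bounded by $\lambda^2$ and tends to zero for $u>1$. So the upper limit of the absolute value as $b\to\infty$ is at most $\lambda^2/q$.

Case (b) reduces to (a). Under the invariance principle the limits are disjoint increments of a Brownian motion. Under strong mixing it suffices to note that the gap between the two blocks tends to infinity.

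In case (c), each projection $\langle M_n,y\rangle$ satisfies the invariance principle (Billingsley (1999), Theorem 18.3). Moreover, $n^{-1}\E\|Q_pM_n\|^2=\E\|Q_pM_1\|^2$ and $n^{-1}\E M_n^{\otimes2}=\E M_1^{\otimes2}$. Hence $(M_n)$ satisfies (a). Replacing $M$ by $S$ changes the normalized sums in (a) and in Assumption~\ref{as:clt} by $o(1)$ in $\|\cdot\|_2$.\qed

\pf{Proof of Theorem~\ref{thm:path}} Let $\tilde\cS_n^*$ be the polygonal line that interpolates $\cS_n^*$ at the multiples of $1/k$. It is the process of Lemma~\ref{lem:array} for $V_{n,j}=U_{I_j}-\overline U$. Within one resampled block, both lines stay within $2\omega_n(b)$ of their common starting value. Hence
\begin{equation}\label{eq:skeleton}
\sup_u\|\cS_n^*(u)-\tilde\cS_n^*(u)\|\le4\omega_n(b).
\end{equation}

Assume (ii). Corollary~\ref{cor:classes} gives Assumption~\ref{as:dec}, so \eqref{eq:covconv} holds. By Lemmas~\ref{lem:array} and~\ref{lem:blocks}, $\cL^*(\tilde\cS_n^*)$ converges in probability to the law of Brownian motion with covariance $\Sigma$. Tightness of $(\cS_n)$ and $b/n\to0$ give $\omega_n(b)\to0$ in probability. Now (i) follows from \eqref{eq:skeleton}.

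Assume (i). Evaluation at $u=1$ is Lipschitz, so Theorem~\ref{thm:mbb} gives Assumption~\ref{as:clt}. For fixed $b$, we have $\omega_n(b)\le b\,n^{-1/2}\max_{t\le n}\|X_t\|\to0$ almost surely. As in \eqref{eq:fixedb}, and by \eqref{eq:skeleton}, $\cL^*(\cS_n^*)$ therefore converges almost surely to the law $\mathcal B_b$ of Brownian motion with covariance $\Sigma_b$. The Cauchy argument in the proof of Theorem~\ref{thm:mbb}, carried out on $C([0,1],H)$, shows that $\cL(\cS_n)$ and $\mathcal B_b$ converge to a common limit. Since $\gamma_{\Sigma_b}\to\gamma_\Sigma$, this limit has the finite-dimensional distributions of Brownian motion with covariance $\Sigma$.\qed

\pf{Proof of Theorem~\ref{thm:unif}} The coefficients $\theta_m$ are nonincreasing, so Assumption~\ref{as:approx} gives $\sum_j2^{j/2}\theta_{2^j}<\infty$. Write $X-X^{(2^J)}=\sum_{j\ge J}(X^{(2^{j+1})}-X^{(2^j)})$. The $j$-th term has $\|\cdot\|_2$-norm at most $\theta_{2^j}$, so Lemma~\ref{lem:max} yields
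\[
\sup_n\big(\E|X-X^{(2^J)}|_n^2\big)^{1/2}\le4\sum_{j\ge J}2^{(j+1)/2}\theta_{2^j}\to0\qquad(J\to\infty).
\]
Approximate $X^{(2^J)}$ by a centered simple function of the same innovations and use Lemma~\ref{lem:max} again. For each $\eta\in(0,1)$ we obtain a centered, bounded process $Y_t=\phi(\delta_t,\ldots,\delta_{t-m+1})$, with values in a finite-dimensional subspace, such that
\begin{equation}\label{eq:approx}
\sup_n\E|X-Y|_n^2\le\eta^2 .
\end{equation}
In particular $\sup_n\E|X|_n^2<\infty$.

The bounded $m$-dependent process $Y$ satisfies the classical invariance principle and Assumption~\ref{as:clt}, with $\Sigma^Y=\sum_{|h|<m}\E\,Y_0\otimes Y_h$. By \eqref{eq:approx}, $(\nu_n)$ is a Cauchy sequence for $d_2$, and its limit lies within $\eta$ of $\gamma_{\Sigma^Y}$. The limit is thus a Gaussian law $\gamma_\Sigma$, and $\|\Sigma-\Sigma^Y\|_{\tr}\le C\eta$ by \eqref{eq:tensor}, with $C$ depending only on $\X$. In the same way $\cL(\cS_n)$ is a Cauchy sequence for $d$, and its limit is Brownian. So the invariance principle and Assumption~\ref{as:clt} hold, and Corollary~\ref{cor:classes} gives Assumption~\ref{as:dec}.

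Put $B=\lfloor n/\ell_n\rfloor$. For the process $Y$, the modulus $\omega_n(B)$ tends to zero in probability. It has bounded fourth moments, by Doob's inequality on each residue class modulo $m$. The moduli of $X$ and $Y$ differ by at most $2|X-Y|_n$. Hence, for $X$,
\begin{equation}\label{eq:omega}
\E\,\omega_n(B)^2\to0 .
\end{equation}

Next we prove that
\begin{equation}\label{eq:G}
\E\max_{\sqrt{\ell_n}\le l\le B}\|G_l(X)-\Sigma\|_{\tr}\to0 .
\end{equation}
Let $Y'$ and $Y''$ be two coordinates of $Y$. The covariance of $Y'_sY''_t$ and $Y'_{s'}Y''_{t'}$ vanishes unless both $s'$ and $t'$ lie within $2m$ of $\{s,t\}$. Indeed, suppose that $t'$ does not. If $|s'-t'|\ge m$, then the centered variable $Y''_{t'}$ is independent of the other three; otherwise the two products are independent. Each product is therefore correlated with a bounded number of others, and for any real numbers $\alpha_h$,
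\[
\Var\Big(\frac1n\sum_{s,t\le n}\alpha_{s-t}Y'_sY''_t\Big)\le\frac{C_Y}n\sum_h\alpha_h^2 .
\]
For $G_1(Y)$ we have $\sum_h\alpha_h^2=1$, and for $G_{l+1}(Y)-G_l(Y)$ we have $\sum_h\alpha_h^2\le2/l$. Summing the standard deviations over $l<B$ gives
\[
\E\max_{l\le B}\|G_l(Y)-\E G_l(Y)\|_{\tr}\le C_Y'\sqrt{B/n}\to0 .
\]
Also $\E G_l(Y)\to\Sigma^Y$ uniformly in $l\ge\sqrt{\ell_n}$. By \eqref{eq:tensor} and the Cauchy--Schwarz inequality,
\[
\max_{l\le n}\|G_l(X)-G_l(Y)\|_{\tr}\le|X-Y|_n(|X|_n+|Y|_n).
\]
The upper limit in \eqref{eq:G} is thus $O(\eta)$, with a constant depending only on $\X$. This proves \eqref{eq:G}.

Now let $\ell_n\le b\le B$, and define $U_i$ for all $i\in\Z$ from the sample extended by zeros. By \eqref{eq:polar},
\[
\Big\|\frac1n\sum_{i\in\Z}U_i^{\otimes2}-\Sigma\Big\|_{\tr}\le\frac{A^2}2\max_{l\le b}\frac lb\|G_l(X)-\Sigma\|_{\tr}.
\]
The terms with $l<\sqrt{\ell_n}$ are at most $\ell_n^{-1/2}(|X|_n^2+\tr\,\Sigma)$, and the others are controlled by \eqref{eq:G}. Summation by parts gives
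\begin{equation}\label{eq:Ui}
\|U_i\|\le A\sqrt{n/b}\ \omega_n(B)\qquad\text{for all }i\in\Z .
\end{equation}
At most $2b$ indices outside $\{1,\ldots,N\}$ have $U_i\neq0$, so they contribute at most $2A^2\omega_n(B)^2$ to $n^{-1}\sum_iU_i^{\otimes2}$ in trace norm. By \eqref{eq:Ubar}, $\|\overline U\|\le2\sqrt{Bn}\,|X|_n/N$. Moreover, $N/n\to1$ uniformly in $b$. Together with \eqref{eq:omega}, these bounds give
\begin{equation}\label{eq:unifcov}
\E\max_{\ell_n\le b\le B}\|\hat\Sigma_{n,b}-\Sigma\|_{\tr}\to0 .
\end{equation}

Every subsequence has a further subsequence along which $\omega_n(B)$ and the maximum in \eqref{eq:unifcov} tend to zero almost surely. By \eqref{eq:Ui}, $\|U_i-\overline U\|/\sqrt k\le2A\omega_n(B)$, so Lindeberg's condition holds along it for any choice of $b\in[\ell_n,B]$. Apply Lemma~\ref{lem:array}, for each outcome, to a block length that maximizes $d_2(\hat\nu_{n,b},\gamma_\Sigma)$. This shows that the maximum tends to zero in probability. Its square is uniformly integrable by \eqref{eq:unifcov}, as in the proof of Theorem~\ref{thm:tbb}, and the uniform statement follows. For the last claim, choose $\ell_n\to\infty$ so slowly that $P(\ell_n\le\hat b\le n/\ell_n)\to1$.\qed

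\pf{Proof of Theorem~\ref{thm:test}} Passing to subsequences, we may assume that $\pi$ converges to some $\pi^0$. Let $\Gamma_i\sim\gamma_{\Sigma^{(i)}}$ be independent. The law of $T_M$ under $H_0$ converges to that of $\Phi_{\pi^0}(\Gamma_1,\ldots,\Gamma_K)$. The conditional law of $T_M^*$ does not depend on the $\mu_i$, and it converges in probability to the same limit by Theorem~\ref{thm:tbb}, or by Theorem~\ref{thm:unif} for random $b_i$.

The limit is the squared norm of an orthogonal projection of $(\Gamma_1,\ldots,\Gamma_K)$ in $H^K$, and its mean is $\sum_i(1-\pi_i^0)\tr\,\Sigma^{(i)}>0$. Its distribution function is therefore continuous, and strictly increasing on $[0,\infty)$. This gives the uniform convergence, the convergence of the critical value, and the size. If $\mu_i\ne\mu_j$, then $T_M\ge\frac{n_in_j}{n_i+n_j}\|\overline X_i-\overline X_j\|^2\to\infty$ in probability.\qed

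\pf{Proof of Theorem~\ref{thm:example}} Let $\mathcal M$ be the $\sigma$-field generated by the markers of all levels.

\emph{The partitions.} The distance from a site back to the last $j$-marker is geometric, so
\[
P(t\in\mathcal G_j)=\sum_{r\ge0}p_j(1-p_j)^{rL_j}\le p_j+1/L_j\le2/L_j .
\]
By the Borel--Cantelli lemma, almost surely each site belongs to only finitely many $\mathcal G_j$. Hence the cell of $\mathcal P_j$ containing a given site grows without bound, and $\Pi_j\to0$ strongly on $\ell^2(\Z)$. The partitions are nested, so the $D_j$ are mutually orthogonal projections with sum $\mathrm{Id}$. Each cell of $\mathcal P_j$ lies in a $j$-piece.

\emph{The partial sums are normal.} Condition on $\mathcal M$; the $W_j$ are then independent. For a full $j$-piece $I$, put $F_I=\sigma_Ig_j|_I$. By symmetry, the $\sigma_I$ are independent uniform signs, independent of all the $F_I$. We have $W_j|_I=s_IF_I$, where $s_{I'}=\epsilon\sigma_I$ for the second piece of a couple $(I,I')$ and $s_I=\sigma_I$ for all other full pieces. Each of these signs, and the product of any two distinct ones, has mean zero. They are thus pairwise independent and uniform. Consequently, the restriction of $W_j$ to any two $j$-pieces is a standard Gaussian vector.

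Let $J$ be a finite interval. The sequence $D_j\mathbf 1_J$ vanishes on every cell of $\mathcal P_j$ that is contained in $J$ or disjoint from $J$, so it is supported on at most two $j$-pieces. Given $\mathcal M$, the variables $\sum_{t\in J}(D_jW_j)(t)=\langle D_j\mathbf 1_J,W_j\rangle$ are therefore independent and $N(0,\|D_j\mathbf 1_J\|^2)$. Their variances add up to $|J|$. So the series \eqref{eq:example} converges almost surely, and $\sum_{t\in J}X_t\sim N(0,|J|)$ given $\mathcal M$. In particular, Assumption~\ref{as:clt} holds with $\Sigma=1$.

\emph{The process is causal.} The cell of $\mathcal P_j$ containing $t$ is determined by the markers of levels $i\ge j$ up to time $t+L_j$. The values of $W_j$ on it are determined by the variables of level $j$ up to time $t+L_j$. Thus $X_t$ uses the variables of each level $i$ only up to time $t+L_i$. The construction commutes with shifts, so $X_t=f(\delta_t,\delta_{t-1},\ldots)$ for the i.i.d. sequence $\delta_t=(\zeta_{i,t+L_i},\epsilon_{i,t+L_i},g_{i,t+L_i})_{i\ge1}$.

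\emph{The bootstrap fails.} Take $y=1$, $n=n_j$, $b=L=L_j$ and $J=\{1,\ldots,L\}$. Let $\epsilon$ be the sign of the level $j$ stretch containing site $1$. We claim that
\begin{equation}\label{eq:claim}
\E(\epsilon\,\xi_{L,0})\to-\frac1{6\pi}\qquad(j\to\infty).
\end{equation}
Put $\psi=D_j\mathbf 1_J$. Given $\mathcal M$, the contribution of the other levels to $S_L$ is centered and independent of $(\epsilon,W_j)$. Hence $\E(\epsilon S_L^2\mid\mathcal M)=\E(\epsilon\langle\psi,W_j\rangle^2\mid\mathcal M)$.

Let $\mathcal E$ be the event that $[-2L,2L]$ contains no $j$-marker and no point of $\bigcup_{i>j}\mathcal G_i$. Then
\[
\E(\xi_{L,0};\mathcal E^c)=P(\mathcal E^c)\le(4L+1)(p_j+4/L_{j+1})\to0 .
\]
Let $u\in\{0,\ldots,2L-1\}$ be the distance from site $1$ back to the last $j$-marker, reduced modulo $2L$. Since $p_jL\to0$, the total variation distance between its law and the uniform law tends to zero. On $\mathcal E$, site $1$ lies in a couple $(I,I')$ that begins at $1-u$, and the $j$-pieces inside $[-2L,2L]$ are cells of $\mathcal P_j$.

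If $u>L$, then $\psi$ is supported on $I'$ and the following piece. On these two pieces $W_j$ is standard Gaussian even given $\epsilon$, so the conditional expectation vanishes. If $u\le L$, then $J$ consists of the last $L-u$ sites of $I$ and the first $u$ sites of $I'$, and
\[
\langle\psi,W_j\rangle=\sigma_I\big(\langle\psi,F_I\rangle+\epsilon\langle\psi,F_{I'}\rangle\big).
\]
Since $\E(F_I\mid\mathcal M)=\sqrt{2/\pi}\,h_I$, and likewise for $I'$, we obtain
\[
\E(\epsilon S_L^2\mid\mathcal M)=\frac4\pi\langle\psi,h_I\rangle\langle\psi,h_{I'}\rangle .
\]
Now $\Pi_jh_I=\Pi_jh_{I'}=0$. Moreover, $\Pi_{j-1}\mathbf 1_J-\mathbf 1_J$ is bounded by $1$ and supported on at most $2L_{j-1}=o(L)$ sites. Therefore, uniformly in $u\le L$, both $\langle\psi,h_{I'}\rangle$ and $-\langle\psi,h_I\rangle$ equal $\min(u,L-u)/\sqrt L+o(\sqrt L)$. Averaging over $u$, we find
\[
\E(\epsilon\,\xi_{L,0})\to-\frac4\pi\cdot\frac12\int_0^1\min(x,1-x)^2\,\mathrm dx=-\frac1{6\pi},
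\]
which is \eqref{eq:claim}.

For $t<n$, the sites $1$ and $t+1$ lie in different level $j$ stretches with probability at most $np_j=1/n$. Since $\E\xi_{L,t}^2=3$, stationarity and the Cauchy--Schwarz inequality give $|\E(\epsilon\,\xi_{L,t})-\E(\epsilon\,\xi_{L,0})|\le2\sqrt{3/n}$. As $\E\epsilon=0$, it follows with $N=n-L+1$ that
\[
\Delta(L,N)\ge\Big|\E\Big(\epsilon\,\frac1N\sum_{t=0}^{N-1}\xi_{L,t}\Big)\Big|\to\frac1{6\pi}.
\]
By Lemma~\ref{lem:nec}, the MBB is not consistent along $(b_n)$.\qed

\section*{\sc References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Bayraktar, E., Das, P. and Kim, D. (2023). H\"older regularity and roughness: construction and examples. arXiv:2304.13794.
\item Bickel, P.J. and Freedman, D.A. (1981). Some asymptotic theory for the bootstrap. {\em Ann. Statist.} {\bf 9}, 1196--1217.
\item Billingsley, P. (1999). {\em Convergence of Probability Measures}, 2nd ed. Wiley.
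\item Calhoun, G. (2018). Block bootstrap consistency under weak assumptions. {\em Econometric Theory} {\bf 34}, 1383--1406.
\item Dehling, H., Sharipov, O.Sh. and Wendler, M. (2015). Bootstrap for dependent Hilbert space-valued random variables with application to von Mises statistics. {\em J. Multivariate Anal.} {\bf 133}, 200--215.
\item Dudley, R.M. (2002). {\em Real Analysis and Probability}. Cambridge University Press.
\item Gin\'e, E. and Zinn, J. (1990). Bootstrapping general empirical measures. {\em Ann. Probab.} {\bf 18}, 851--869.
\item Heinrichs, F. and Rodr\'iguez, L.A. (2026). A functional central limit theorem for locally stationary time series in Banach spaces. arXiv:2609.25791.
\item H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. {\em Ann. Statist.} {\bf 38}, 1845--1884.
\item Huber, F. (2026). Weak and strong discretization errors for signatures of Gaussian processes, and optimal estimation of expected signatures under weak dependence. arXiv:2611.08588.
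\item Janson, S. (1988). Some pairwise independent sequences for which the central limit theorem fails. {\em Stochastics} {\bf 23}, 439--448.
\item K\"unsch, H.R. (1989). The jackknife and the bootstrap for general stationary observations. {\em Ann. Statist.} {\bf 17}, 1217--1241.
\item Liu, R.Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap capture weak dependence. In {\em Exploring the Limits of Bootstrap}, 225--248. Wiley.
\item Paparoditis, E. and Politis, D.N. (2001). Tapered block bootstrap. {\em Biometrika} {\bf 88}, 1105--1119.
\item Peligrad, M. (1998). On the blockwise bootstrap for empirical processes for stationary sequences. {\em Ann. Probab.} {\bf 26}, 877--901.
\item Pilavakis, D., Paparoditis, E. and Sapatinas, T. (2019). Moving block and tapered block bootstrap for functional time series with an application to the $K$-sample mean problem. {\em Bernoulli} {\bf 25}, 3496--3526. arXiv:1711.01070.
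\item Politis, D.N. and Romano, J.P. (1994). Limit theorems for weakly dependent Hilbert space valued random variables with application to the stationary bootstrap. {\em Statist. Sinica} {\bf 4}, 461--476.
\item Prokhorov, Yu.V. (1956). Convergence of random processes and limit theorems in probability theory. {\em Theory Probab. Appl.} {\bf 1}, 157--214.
\item Radulovi\'c, D. (1996). The bootstrap of the mean for strong mixing sequences under minimal conditions. {\em Statist. Probab. Lett.} {\bf 28}, 65--72.
\item Sharipov, O., Tewes, J. and Wendler, M. (2016). Sequential block bootstrap in a Hilbert space with application to change point analysis. {\em Canad. J. Statist.} {\bf 44}, 300--322.
\item Tewes, J., Politis, D.N. and Nordman, D.J. (2019). Convolved subsampling estimation with applications to block bootstrap. {\em Ann. Statist.} {\bf 47}, 468--496.
\end{list}

\end{document}
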